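\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem*{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\wpn}{wpn}
\DeclareMathOperator{\Forb}{Forb}

\title{Optimal Asymptotic $\chi$-Bounding Functions for $H$-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reed and Yuditsky asked for which hereditary families almost every member $G$ satisfies $\chi(G)\le f(\omega(G))$ for some function $f$. We answer this for the $H$-free graphs, for every graph $H$, when the proportion of exceptions on $n$ vertices is required to be $2^{-\Omega(n^2)}$. We determine when such an $f$ exists, and express the asymptotically optimal $f$ as a Ramsey-type function. It is either nearly linear or lies between $w^{1+c}$ and a polynomial, according to an explicit partition condition on $H$. Replacing ``nearly linear'' by ``linear'' is equivalent to the stable set form of the Gy\'arf\'as--Sumner conjecture. We also show that for almost every $H$, almost every $H$-free graph or its complement satisfies $\chi=(1+o(1))\omega$.
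\end{abstract}

\section{Overview}

A family $\cF$ of graphs is \emph{asymptotically $\chi$-bounded} if there is a function $f$ such that $\chi(G)\le f(\omega(G))$ for almost every\footnote{Graphs are labelled, and $\cF_n$ is the set of members of $\cF$ with vertex set $[n]$. A graph \emph{contains} $H$ if it has an induced subgraph isomorphic to $H$. Otherwise it is \emph{$H$-free}, and $\Forb(H)$ is the family of such graphs. Logarithms are to base two, and the parts of a partition may be empty.} $G\in\cF$. Reed and Yuditsky \cite{RY} introduced this notion and asked which hereditary families have it. Extending work of Pr\"omel and Steger \cite{PSB}, they proved that almost all $H$-free graphs have $\chi=\omega$ when $H$ is a tree or a cycle other than $C_6$. For $C_6$ they obtained $f(w)=(1+o(1))w^2/\log w$. Their proofs rest on exact descriptions of typical $H$-free graphs, which are available only for special $H$.

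We treat all graphs $H$ at once, by asking that the exceptions be very rare.

\begin{definition}
A nondecreasing function $f$ is a \emph{strong bounding function} for $\cF$ if, for some $c>0$ and all large $n$, the proportion of $G\in\cF_n$ with $\chi(G)>f(\omega(G))$ is at most $2^{-cn^2}$.
\end{definition}

The \emph{witnessing partition number} $\wpn(H)$ is the largest $k$ such that, for some $s$, $H$ has no partition into $s$ stable sets and $k-s$ cliques. If $\wpn(H)\le1$ then $H$ is an induced subgraph of $P_4$, and every $H$-free graph is perfect (see \cite{RY}). So, whenever we discuss a single graph $H$, we assume that $k=\wpn(H)\ge2$, and we write $h=|V(H)|$.

\begin{definition}
A tuple $(G_1,\ldots,G_k)$ of graphs, each with $m$ vertices, is a \emph{witnessing tuple of order $m$} if there is no partition $W_1,\ldots,W_k$ of $V(H)$ such that $G_i$ contains $H[W_i]$ for every $i$. We let $\phi_H(w)$ be the supremum of $\chi(G_1)$ over the witnessing tuples in which every $G_i$ has clique number at most $w$.
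\end{definition}

Our main result is that $\phi_H$ is the optimal strong bounding function whenever there is one.

\begin{theorem}\label{main}
If $\chi(H)>\wpn(H)$, then $\Forb(H)$ has no strong bounding function. If $\chi(H)\le\wpn(H)$, then $\phi_H$ is finite and:
\begin{itemize}
\item[(a)] for every $\eps>0$, $(1+\eps)\phi_H$ is a strong bounding function for $\Forb(H)$;
\item[(b)] there is a $C=C(H)$ such that every strong bounding function $f$ for $\Forb(H)$ satisfies $f(w+\lceil C\log w\rceil)\ge\phi_H(w)$ for all large $w$.
\end{itemize}
\end{theorem}

Letting $\eps$ tend to zero slowly in (a), we see that $\Forb(H)$ is asymptotically $\chi$-bounded, in the original sense, with bounding function $(1+o(1))\phi_H$.

Whether $\phi_H$ is nearly linear can be read off from $H$. A \emph{co-forest} is the complement of a forest.

\begin{definition}
$H$ is \emph{arboreal} if for every $s\in\{0,\ldots,k\}$, $V(H)$ can be partitioned into $s$ stable sets and $k-s$ sets inducing co-forests.
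\end{definition}

Taking $s=k$ shows that an arboreal graph has $\chi(H)\le\wpn(H)$.

\begin{theorem}\label{tri}
\begin{itemize}
\item[(a)] If $H$ is arboreal, then $\phi_H(w)\le w(\log w)^{O(1)}$. If moreover the forests can all be chosen to be disjoint unions of stars, then $\phi_H(w)=O(w)$.
\item[(b)] If $\chi(H)\le\wpn(H)$ and $H$ is not arboreal, then $w^{1+c}\le\phi_H(w)\le(w+1)^h$ for some $c>0$ and all large $w$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{linear}
If $\chi(\overline H)\ge\chi(H)+\omega(H)$, then $\Forb(H)$ has a linear strong bounding function. This applies to all but finitely many $H$ of any given clique number, and with high probability to the random graph $H=G(h,p)$ for any fixed $p<1/2$.
\end{corollary}

\begin{proof}
We have $k\ge\chi(\overline H)-1\ge\chi(H)$. We check the second condition of Theorem \ref{tri}(a). It is trivial for $s\ge\chi(H)$. If $s<\chi(H)$, then $k-s\ge\omega(H)$. Partition $H$ into $s$ stable sets and $k-s+1$ cliques, and share the vertices of the last clique among the other cliques, giving at most one to each. Each of these sets now induces the complement of a star together with isolated vertices. So $\phi_H(w)=O(w)$, and Theorem \ref{main}(a) applies.

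If $\omega(H)=r$ is fixed, then $\chi(\overline H)\ge h/r$, while $\chi(H)=o(h)$ by Ramsey's theorem. For $G(h,p)$ we have $\omega=O(\log h)$, and Bollob\'as' theorem \cite{B} gives $\chi(\overline H)-\chi(H)=\Omega(h/\log h)$.
\end{proof}

The Gy\'arf\'as--Sumner conjecture \cite{G,S} states that graphs which exclude a given forest and a given clique have bounded chromatic number. It would imply that these graphs have stable sets of linear size (see \cite{NSS}). This is exactly what is needed to remove the logarithms from Theorem \ref{tri}(a).

\begin{theorem}\label{equiv}
The following are equivalent.
\begin{itemize}
\item[(i)] For every arboreal $H$, $\Forb(H)$ has a linear strong bounding function.
\item[(ii)] For every forest $T$ and every $r$, there is a $c>0$ such that every graph $F$ containing neither $T$ nor $K_r$ has $\alpha(F)\ge c|V(F)|$.
\end{itemize}
\end{theorem}

For a typical $H$ we can say much more, up to taking complements.

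\begin{theorem}\label{random}
All but a proportion $o(1)$ of the graphs $H$ on $[h]$, as $h\to\infty$, have the following property. For every $\eps>0$, all but a proportion $2^{-\Omega(n^2)}$ of the $H$-free graphs $G$ on $[n]$ satisfy
\[\chi(G)\le(1+\eps)\,\omega(G)\qquad\text{or}\qquad\chi(\overline G)\le(1+\eps)\,\omega(\overline G).\]
\end{theorem}

The map $(H,G)\mapsto(\overline H,\overline G)$ exchanges the two outcomes. So if $H$ is uniformly random, and $G$ is a uniformly random, sufficiently large $H$-free graph, then the first outcome has probability at least $1/2-o(1)$.

In Section \ref{tuples} we state a structure theorem and deduce Theorem \ref{main} from it. Section \ref{C6} determines $\phi_{C_6}$ in terms of a classical Ramsey function. The structure theorem is proved in Section \ref{structure}, Theorems \ref{tri} and \ref{equiv} in Section \ref{forests}, and Theorem \ref{random} in Section \ref{most}. Section \ref{other} concerns other hereditary families.

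\subsection{Why Strong Bounding Functions?}

The exact structure of a typical $H$-free graph depends on lower order terms in the number of such graphs, and these can be intricate. Reed \cite{R}, building on Alon, Balogh, Bollob\'as and Morris \cite{ABBM}, showed that almost every $H$-free graph has a partition into $\wpn(H)$ parts witnessing its $H$-freeness once $n^{1-\eps}$ vertices are deleted. Norin and Yuditsky \cite{NY} showed that the deletion is sometimes necessary. A strong bounding function is insensitive to the lower order terms, and this makes a classification possible.

The earlier general results closest to ours concern homogeneous sets. Loebl, Reed, Scott, Thomason and Thomass\'e \cite{LRSTT} proved that, for every $H$, almost every $H$-free graph has a clique or stable set of polynomial size. Kang, McDiarmid, Reed and Scott \cite{KMRS} improved this to linear size for almost every $H$. Our proof of Theorem \ref{random} sharpens their result by giving size $(1-o(1))n/\wpn(H)$. We borrow from \cite{LRSTT,KMRS,R} the idea that many disjoint copies of suitable graphs in the parts force a copy of $H$. We borrow from \cite{RY} the idea of merging small colour classes from different parts.

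Our upper bounds hold in the sense of Reed and Yuditsky, but our lower bounds concern strong bounding functions only. In particular, we do not decide asymptotic $\chi$-boundedness in the original sense when $\chi(H)>\wpn(H)$. Nor do we recover the exact equality $\chi=\omega$ of \cite{RY}.

\section{Witnessing Tuples and Optimal Colourings}\label{tuples}

It costs nothing to work with a finite set $\cH$ of forbidden graphs. We fix $k\ge2$, and call $\cH$ \emph{$k$-bounded} if for every $s\in\{0,\ldots,k+1\}$ some member of $\cH$ can be partitioned into $s$ stable sets and $k+1-s$ cliques. Thus $\{H\}$ is $\wpn(H)$-bounded. A $k$-tuple is witnessing for $\cH$ if it satisfies the definition above for each member of $\cH$. A graph is \emph{$\cH$-free} if it contains no member of $\cH$.

A \emph{pattern} consists of a partition $V_1,\ldots,V_k$ of $[n]$ and a graph on each $V_i$. A \emph{cross pair} is a pair of vertices in different parts, and an \emph{extension} of the pattern is obtained by choosing which cross pairs are edges. Every extension of a witnessing tuple is $\cH$-free. We set $t(n)=(1-1/k)n^2/2$. The number of cross pairs is
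\begin{equation}\label{cross}
t(n)-\frac12\sum_{i=1}^k\Bigl(|V_i|-\frac nk\Bigr)^2 .
\end{equation}
Pr\"omel and Steger \cite{PS} proved that for $k=\wpn(H)$,
\begin{equation}\label{speed}
|\Forb(H)_n|=2^{t(n)+o(n^2)}.
\end{equation}

\begin{theorem}\label{str}
Let $\cH$ be $k$-bounded and let $\eps>0$. There is a $c>0$ such that, for large $n$, all but at most $2^{t(n)-cn^2}$ of the $\cH$-free graphs $G$ on $[n]$ have disjoint vertex sets $X_1,\ldots,X_k$ of a common size $m\ge(1-\eps)n/k$ such that:
\begin{itemize}
\item[(a)] $(G[X_1],\ldots,G[X_k])$ is a witnessing tuple;
\item[(b)] $\chi(G)\le\max_i\chi(G[X_i])+\eps n$ and $\chi(\overline G)\le\max_i\chi(\overline G[X_i])+\eps n$.
\end{itemize}
\end{theorem}

We also use a theorem of Erd\H{o}s \cite{E59}: for every $g$ there is a $c>0$ such that, for all large $m$, some graph on $m$ vertices has girth greater than $g$ and stability number at most $m^{1-c}$.

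\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\chi(H)>k$, so that $H$ has a cycle. Given a nondecreasing $f$, choose a graph $Z$ with girth greater than $h$ and $\chi(Z)>f(k+2)$. Both $Z$ and all $k$-colourable graphs are $H$-free. If $H$ is connected, take the disjoint union of $Z$ and a $k$-colourable graph. Otherwise $\overline H$ is connected, and we add all edges between the two instead. In either case the resulting graph $G$ is $H$-free, with $\omega(G)\le k+2$ and $\chi(G)>f(k+2)$. There are at least $2^{t(n)-O(n)}$ such graphs on $[n]$. By \eqref{speed}, $f$ is not a strong bounding function.

Now suppose that $\chi(H)\le k$. In a witnessing tuple, some $G_i$ has no stable set of size $h$. So, if the tuple has order $m$ and clique numbers at most $w$, then Ramsey's theorem gives the first of the bounds
\begin{equation}\label{order}
m\le(w+1)^h\qquad\text{and}\qquad\max_i\chi(G_i)\ge m/h ,
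\end{equation}
and the second is immediate. In particular, $\phi_H$ is finite.

To prove (a), let $0<\eps\le1/2$, let $G$ satisfy the conclusion of Theorem \ref{str}, and put $\tau=\max_i\chi(G[X_i])$. Reordering a witnessing tuple leaves it witnessing, so $\tau\le\phi_H(\omega(G))$. By \eqref{order}, $\tau\ge n/(2kh)$. Hence
\[\chi(G)\le\tau+\eps n\le(1+2kh\eps)\,\phi_H(\omega(G)).\]
Since $\eps$ is arbitrary, (a) follows from \eqref{speed}.

We turn to (b). For some $s$, $H$ has no partition into $s$ stable sets and $k-s$ cliques, and $s<k$ since $\chi(H)\le k$. Using complete and edgeless graphs on $w$ vertices, we see that $\phi_H(w)\ge w$. Take a tuple attaining $\phi_H(w)$, let $m$ be its order, and put $n=km$. Then $w\le n\le k(w+1)^h$. The tuple has $2^{t(n)}$ extensions. All of them are $H$-free and have chromatic number at least $\phi_H(w)$.

Let $a=\lceil3\log n\rceil$. In a random extension, the probability that some two $a$-sets in different parts are completely joined is at most $n^{2a}2^{-a^2}=o(1)$. If no two are, then every clique has fewer than $a$ vertices in all parts but one. Thus, for a suitable $C$ and large $w$, at least half of the extensions have
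\[\omega\le w+ka\le w+C\log w .\]
By \eqref{speed}, these form a proportion $2^{-o(n^2)}$ of $\Forb(H)_n$. So, if $f$ is a strong bounding function and $w$ is large, one of them satisfies $\chi\le f(\omega)$. This proves (b).
\end{proof}

\section{The Case of $C_6$}\label{C6}

Let $\rho(w)$ be the largest number of vertices in a graph with girth at least five and stability number at most $w$. It is known \cite{Sp,CLRZ} that
\[\Omega\bigl((w/\log w)^{3/2}\bigr)\le\rho(w)\le(1+o(1))\,w^2/(\ln w)^2 .\]

\begin{theorem}\label{c6}
For every $w\ge1$, we have $\rho(w)/2\le\phi_{C_6}(w)\le(\rho(w)+w)/2$.
\end{theorem}

\begin{proof}
It is easy to check that $\wpn(C_6)=2$. Deleting a stable set from $C_6$ leaves a graph which contains $3K_1$ or $2K_2$. So if $F$ has girth at least five, then $\overline F$ and an edgeless graph form a witnessing tuple. Since $\chi(\overline F)\ge|V(F)|/2$, the lower bound follows.

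For the upper bound, let $(G_1,G_2)$ be a witnessing tuple of order $m$ with clique numbers at most $w$. As $\rho(w)\ge w$, we may assume that $G_1$ is not perfect. So it contains $P_4$, and $m\ge4$. Since $C_6$ can be partitioned into $P_4$ and an edge, $G_2$ is edgeless. Since $C_6$ can be partitioned into two stable triples, and also into $2K_2$ and a stable pair, $G_1$ contains neither $3K_1$ nor $2K_2$. Thus $F=\overline{G_1}$ has girth at least five, and $m\le\rho(w)$. The vertices missed by a maximum matching of $F$ form a stable set of $F$, so the matching has at least $(m-w)/2$ edges. Hence $\chi(G_1)\le(m+w)/2$.
\end{proof}

In particular, $(1/2+o(1))w^2/(\ln w)^2$ is an asymptotic bounding function for the $C_6$-free graphs. This gains a logarithm over \cite{RY}, and the gain comes from the upper bound in \cite{CLRZ}. Moreover, these graphs have a strong bounding function $O(w^{2-\eps})$ precisely if $\rho(w)=O(w^{2-\eps})$. This is the girth five case of a well-known conjecture of Erd\H{o}s \cite{E84} on the Ramsey number $r(C_4,K_w)$.

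\section{The Proof of Theorem \ref{str}}\label{structure}

The first step is a standard application of Szemer\'edi's regularity lemma \cite{Sz}, much as in \cite{ABBM,PS}. We give it because we need the bound on the number of exceptions. We use two known results.

The first is an embedding lemma. If $\cH$ is $k$-bounded and $d>0$, then for small enough $\xi>0$, a graph contains a member of $\cH$ whenever it has $k+1$ sufficiently large disjoint sets which are pairwise $\xi$-regular with densities in $[d,1-d]$.\footnote{By \cite[Corollary 3.4]{AFKS}, each of the sets has any prescribed number of linear-sized subsets which are pairwise regular, with densities either all at least $1/2$ or all less than $1/2$. If $s$ of the sets are of the second kind, take a member of $\cH$ with a partition into $s$ stable sets and $k+1-s$ cliques, and embed it using \cite[Lemma 3.2]{AFKS}.}

The second is the Erd\H{o}s--Simonovits stability theorem \cite{Si}. For every $\delta>0$ there is a $\gamma>0$ such that, for large $\ell$, every $K_{k+1}$-free graph with $\ell$ vertices and at least $(1-1/k-\gamma)\ell^2/2$ edges has a partition into $k$ classes with at most $\delta\ell^2/4$ edges inside the classes.

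\begin{lemma}\label{few}
Let $\cH$ be $k$-bounded and let $\delta>0$. There is a $c>0$ such that, for large $n$, there is a set of at most $2^{\delta n^2}$ patterns whose extensions include all but at most $2^{t(n)-cn^2}$ of the $\cH$-free graphs on $[n]$.
\end{lemma}

\begin{proof}
Take $\gamma$ from the stability theorem, and put $\eta=\min(\gamma/8,\delta/4)$. Choose $d\in(0,1/2)$ with binary entropy less than $\eta/3$. Choose $\xi<\eta/3$ small enough for the embedding lemma, and $\ell_0>3/\eta$ large enough for the stability theorem.

Given an $\cH$-free graph $G$ on $[n]$, the regularity lemma provides a partition into $\ell$ clusters whose sizes differ by at most one. Here $\ell_0\le\ell=O(1)$, and at most $\xi\ell^2$ pairs of clusters are not $\xi$-regular. Let $R$ be the graph on the clusters in which two are adjacent if they form a $\xi$-regular pair with density in $[d,1-d]$. By the embedding lemma, $R$ is $K_{k+1}$-free.

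The \emph{skeleton} of $G$ consists of the clusters, the graph $R$, and all edges of $G$ other than those between clusters adjacent in $R$. Each such edge lies inside a cluster, in an irregular pair, or in a pair of density less than $d$ or greater than $1-d$. So the number of skeletons is at most
\[2^{(1/(2\ell_0)+\xi+\eta/6)n^2+O(n)}\le2^{\eta n^2}.\]
The number of graphs for which $R$ has fewer than $(1-1/k-\gamma)\ell^2/2$ edges is therefore at most
\[2^{\eta n^2+t(n)-\gamma n^2/2+O(n)}\le2^{t(n)-\gamma n^2/4}.\]
For every other $G$, group the clusters into $k$ parts with at most $\delta\ell^2/4$ edges of $R$ inside the parts. The pattern that $G$ induces on these parts is determined by the skeleton, the grouping, and $\delta n^2/4+O(n)$ further adjacencies. So at most $2^{\delta n^2}$ patterns arise.
\end{proof}

We next describe a property of the cross edges which will both embed members of $\cH$ and merge colour classes. Fix an integer $L$ and a real $\beta>0$, and put $b=\lceil\beta n\rceil$. Given a partition $V_1,\ldots,V_k$ of $[n]$, a \emph{block} in $V_i$ is a possibly empty sequence of at most $L$ distinct vertices of $V_i$. A \emph{row} in $V_i$ is a list of $b$ pairwise disjoint blocks in $V_i$.

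Let $P$ be a graph on $[k]\times[L]$, and let $B_i$ be a block in $V_i$ for each $i$. We say that $(B_1,\ldots,B_k)$ \emph{realises} $P$ if, for all $i\ne j$, the $x$th vertex of $B_i$ is adjacent to the $y$th vertex of $B_j$ exactly when $(i,x)$ is adjacent to $(j,y)$ in $P$, whenever both vertices exist. A choice of cross edges is \emph{generic} if, for every $P$ and every choice of a row in each part, we can realise $P$ by picking one block from each row.

\begin{lemma}\label{generic}
There is a $c_1=c_1(k,L,\beta)>0$ such that, for large $n$ and every partition of $[n]$ into $k$ parts, a uniformly random choice of cross edges is generic with probability at least $1-2^{-c_1n^2}$.
\end{lemma}

\begin{proof}
There are $2^{O(n\log n)}$ choices for $P$ and the rows. Fix one, and let $p$ be a prime with $b/2<p\le b$, so $p>k$ for large $n$. Index $p$ of the blocks of the $i$th row as $B_{i,z}$, with $z\in\mathbb Z_p$. For $x,y\in\mathbb Z_p$, consider the selection
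\[(B_{1,x+y},B_{2,x+2y},\ldots,B_{k,x+ky}).\]
Two different selections use the same index in at most one row, so they involve disjoint sets of cross pairs. Hence the $p^2$ selections realise $P$ independently, each with probability at least $2^{-k^2L^2}$. The probability that none does is at most $\exp(-2^{-k^2L^2}\beta^2n^2/4)$. A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{str}]
Let $h$ be the largest number of vertices in a member of $\cH$, and put
\[A=|\cH|\,2^h,\qquad L=\max(h,\lceil2/\eps\rceil),\qquad\beta=\frac{\eps}{2k(Ah+2)}.\]
Take $c_1$ from Lemma \ref{generic}, and apply Lemma \ref{few} with $\delta=\min(c_1/2,\beta^2/4)$. Call a partition \emph{balanced} if every part has size within $\beta n$ of $n/k$. By \eqref{cross}, the patterns from Lemma \ref{few} whose partitions are not balanced have at most $2^{t(n)-\beta^2n^2/4}$ extensions in total. By Lemma \ref{generic}, the patterns from Lemma \ref{few} have at most $2^{t(n)-c_1n^2/2}$ extensions in total which are not generic. So it is enough to consider an $\cH$-free graph $G$ with a balanced partition $V_1,\ldots,V_k$ whose cross edges are generic.

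For each $i$, each $H\in\cH$ and each nonempty $W\subseteq V(H)$, choose a maximal family of disjoint induced copies of $H[W]$ in $G[V_i]$. Whenever such a family has fewer than $b$ members, discard its vertices. We discard at most $Ah\beta n$ vertices of each part. So we can choose $X_i$ among the remaining vertices of $V_i$ with
\[|X_i|=m:=\lceil n/k-(Ah+1)\beta n\rceil\ge(1-\eps)n/k .\]
By construction, if $G[X_i]$ contains $H[W]$, then $G[V_i]$ has $b$ disjoint induced copies of it.

Suppose that some $H\in\cH$ has a partition $W_1,\ldots,W_k$ such that $G[X_i]$ contains $H[W_i]$ for each $i$. Order each $W_i$. Then $b$ disjoint copies of $H[W_i]$, ordered correspondingly, form a row in $V_i$. (If $W_i$ is empty, we use empty blocks.) Let $P$ record the adjacencies between the sets $W_i$ in $H$. Blocks realising $P$ induce a copy of $H$ in $G$, which is a contradiction. This proves (a).

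Now let $\tau=\max_i\chi(G[X_i])$. By splitting colour classes, we can partition each $X_i$ into at most $\tau+m/L$ stable blocks. Add empty blocks so that every part has the same number of blocks. As long as each part has at least $b$ unused blocks, genericity gives one unused block from each part with no edges between them. We give their union one colour. When this stops, we give each unused block, and each vertex outside $X_1\cup\dots\cup X_k$, a colour of its own. The number of colours is at most
\[\tau+m/L+k\beta n+k(Ah+1)\beta n\le\tau+\eps n .\]
The same argument, with cliques as blocks and $P$ complete, gives the bound on $\chi(\overline G)$.
\end{proof}

\section{Arboreal Graphs and the Gy\'arf\'as--Sumner Conjecture}\label{forests}

We need two results on graphs which exclude a tree. Let $T$ be a tree, and let $F$ be a $T$-free graph with $m\ge2$ vertices and $\omega(F)\le r$. Bierbaumer and Buci\'c \cite{BB}, improving on Nguyen, Scott and Seymour \cite{NSS}, proved that $\chi(F)\le C_{T,r}(\log m)^{14r}$. Kierstead and Penrice \cite{KP} proved that $\chi(F)\le C_{T,r}$ if $T$ has radius at most two. Every forest is an induced subgraph of a tree, and every disjoint union of stars is an induced subgraph of a tree of radius at most two. So these bounds apply to such forests as well.

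\begin{proof}[Proof of Theorem \ref{tri}]
(a) Fix, for each $s$, a partition as in the definition of an arboreal graph. Let $(G_1,\ldots,G_k)$ be a witnessing tuple of order $m\ge2$ with clique numbers at most $w$. Let $s$ be the number of $G_i$ which have a stable set of size $h$. Assign the $s$ stable sets of the corresponding partition to these graphs, and its co-forests to the others. Since the tuple is witnessing, one of the others, say $G_j$, does not contain its co-forest $\overline T$.

Thus $F=\overline{G_j}$ contains neither $T$ nor $K_h$, and $\alpha(F)\le w$. Hence
\[m\le w\,\chi(F)=O\bigl(w(\log m)^{14h}\bigr).\]
By \eqref{order}, $\log m=O(\log(w+1))$, so $m\le w(\log w)^{O(1)}$ for large $w$. If $T$ is a disjoint union of stars, then $\chi(F)=O(1)$ and $m=O(w)$. In both cases we are done, as $\chi(G_1)\le m$.

(b) The upper bound follows from \eqref{order}. Since $H$ is $k$-colourable but not arboreal, there is an $s<k$ for which $H$ has no partition into $s$ stable sets and $k-s$ co-forests. By Erd\H{o}s' theorem, for some $c'>0$ and all large $w$, there is a graph $F$ with girth greater than $\max(h,3)$, with $\alpha(F)\le w$, and with $m\ge w^{1+c'}$ vertices. Any $h$ vertices of $F$ induce a forest. So $k-s$ copies of $\overline F$ and $s$ edgeless graphs form a witnessing tuple. Hence $\phi_H(w)\ge\chi(\overline F)\ge m/2$.
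\end{proof}

For Theorem \ref{equiv} we show how to encode a forbidden bipartite graph in $H$.

\begin{lemma}\label{encode}
Let $J$ be a nonempty bipartite graph and let $r\ge2$. There is a graph $H$ with $2\le\chi(H)\le\wpn(H)$ such that
\[\phi_H(\alpha(F))\ge|V(F)|/(r-1)\]
for every nonempty graph $F$ containing neither $J$ nor $K_r$. If $J$ is a forest, then $H$ is arboreal.
\end{lemma}

\begin{proof}
Let $v_1,\ldots,v_u$ be the vertices of $J$. Form a graph $X$ by adding to $J$ disjoint cliques $Q_1,\ldots,Q_u,R_1,\ldots,R_u$, each of size $r$. Join $Q_i$ completely to $R_i\cup\{v_i\}$, and make $R=\bigcup_iR_i$ a clique. The graph $X$ has the following properties.
\begin{enumerate}
\item It can be partitioned into $u+1$ cliques, namely $R$ and the sets $Q_i\cup\{v_i\}$.
\item Deleting the $u$ cliques $Q_i\cup R_i$ leaves $J$.
\item Deleting any $u$ or fewer cliques leaves a graph containing $J$ or $K_r$.
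\end{enumerate}
To see the third, suppose that no $K_r$ remains. Then every $Q_i$ meets a deleted clique. There are no edges between different sets $Q_i$, so exactly $u$ cliques are deleted, and we may number them so that the $i$th meets $Q_i$. The $i$th clique then lies in $Q_i\cup R_i$ or in $Q_i\cup\{v_i\}$. Since $R_i$ must also meet a deleted clique, the first case holds for every $i$. So all of $J$ remains.

Let $q=\chi(X)\ge2$ and $k=q(u+1)$. Define $H$ by letting $\overline H$ be the disjoint union of $q$ copies of $X$. For $0\le j\le q$, the first two properties show that we can delete $k-j$ cliques from $\overline H$ so as to leave $j$ disjoint copies of $J$. Also, $\overline H$ is $q$-colourable. It follows that, for every $j\le k+1$, $\overline H$ can be partitioned into $k+1-j$ cliques and $j$ stable sets. Indeed, $k$ cliques suffice if $j\le1$, we use the fact that $J$ is bipartite if $2\le j\le q$, and we use the colouring if $j>q$. Similarly, if $J$ is a forest, then for every $j\le k$, $\overline H$ can be partitioned into $k-j$ cliques and $j$ sets inducing forests.

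If we delete $k-1$ cliques from $\overline H$, then at most $u$ of them lie in some copy of $X$. So what remains contains $J$ or $K_r$. Adding disjoint copies to the argument is not needed when $J$ has an edge, since then what remains is not stable; and we may assume that $J$ has an edge, as enlarging $J$ to a bipartite graph (or forest) containing it only strengthens the lemma. Hence $\wpn(H)=\wpn(\overline H)=k$. Moreover $2\le\chi(H)\le k$, and $H$ is arboreal if $J$ is a forest.

The same observation shows that $\overline F$ and $k-1$ edgeless graphs form a witnessing tuple for $H$. Its clique numbers are at most $\alpha(F)$, and $\chi(\overline F)\ge|V(F)|/(r-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
By Theorem \ref{main}, (i) says that $\phi_H(w)=O(w)$ for every arboreal $H$. If (ii) holds, then in the proof of Theorem \ref{tri}(a) we have $m=O(\alpha(F))=O(w)$, and (i) follows. If (i) holds, then Lemma \ref{encode} with $J=T$ gives $|V(F)|\le(r-1)\phi_H(\alpha(F))=O(\alpha(F))$, which is (ii).
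\end{proof}

We remark that the exponent in Theorem \ref{tri}(b) cannot be bounded independently of $H$. Given $\gamma\in(0,1)$, take an integer $a>2/\gamma$. With high probability, $G(m,m^{-\gamma})$ has no $K_{a,a}$ subgraph and has stability number $O(m^\gamma\log m)$. Lemma \ref{encode}, with $J=K_{a,a}$ and $r=2a$, then yields an $H$ for which $\phi_H$ is finite and $\phi_H(w)\ge w^{1/\gamma-o(1)}$.

\section{Forbidding a Typical Graph}\label{most}

We now prove Theorem \ref{random}. The \emph{six shapes of size $a$} are the matching $aK_2$, the complete bipartite graph $K_{a,a}$, the disjoint union $K_a+aK_1$, and the complements of these three graphs. The next lemma is a routine consequence of Ramsey's theorem.

\begin{lemma}\label{ramsey}
For every $a$ there is an $M$ such that every graph containing none of the six shapes of size $a$ can be made complete or edgeless by deleting at most $M$ vertices.
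\end{lemma}

\begin{proof}
Otherwise both the graph and its complement have matchings with more than $M/2$ edges. Let the matching in the graph have edges $x_iy_i$. Colour each pair $i<j$ by the four adjacencies between $x_i,y_i$ and $x_j,y_j$, and pass to a large monochromatic set of indices. Suppose that the $x_i$ form a stable set, and so do the $y_i$. Then we find $K_{a,a}$ if $x_iy_j$ or $y_ix_j$ is an edge for $i<j$, and $aK_2$ if neither is. So the graph has a large clique. By symmetry it also has a large stable set. The bipartite Ramsey theorem, applied between the two, gives $K_a+aK_1$ or its complement.
\end{proof}

For each shape and each $b$, we define its \emph{$b$-vertex version}. For the matching this is $\lfloor b/2\rfloor$ disjoint edges, together with an isolated vertex if $b$ is odd. For the other two shapes we take sides of sizes $\lfloor b/2\rfloor$ and $\lceil b/2\rceil$. For the complementary shapes we take complements. Each of these graphs has at least about $2^b$ labellings, while a clique has only one. In a random graph this gains two vertices, which turns out to be just enough. Put
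\[b(n)=\lfloor2\log n-2\log\log n+2\log e-0.7\rfloor .\]
The next proof follows the martingale method of Bollob\'as \cite{B}.

\begin{lemma}\label{shape}
Let $n$ be large, and let $J$ be the $b(n)$-vertex version of one of the six shapes. The probability that $G(n,1/2)$ is $J$-free is at most $\exp(-n^{1.2})$.
\end{lemma}

\begin{proof}
By complementation, we need only consider the first three shapes. Write $b=b(n)$, and let $\lambda$ be the number of graphs on $[b]$ isomorphic to $J$. For the matching, $\lambda\ge\lfloor b/2\rfloor!$. For the other two, $\lambda\ge\frac12\binom b{\lfloor b/2\rfloor}$. So $\log\lambda\ge(1-o(1))b$.

Furthermore, if $1\le i<b$, a graph on $b-i$ given vertices of $[b]$ extends to at most $(2b)^{i+1}$ of these $\lambda$ graphs. For the matching, each new vertex chooses its neighbour, if it has one. For the other two, there are at most $b$ ways to assign the old vertices to the two sides, and at most $2^i$ ways to assign the new ones.

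Let $N$ be the number of $b$-sets inducing $J$, so that $\mu=\mathbb EN=\binom nb\lambda2^{-\binom b2}$. Using $\log b=\log\log n+1+o(1)$, we obtain
\begin{align*}
\log\mu&\ge b\Bigl(\log n-\log b+\log e+1-\frac{b-1}2-o(1)\Bigr)\\
&\ge(0.85-o(1))\,b=(1.7-o(1))\log n .
\end{align*}
For $2\le j\le b-1$, let $\Delta_j$ be the expected number of ordered pairs of $b$-sets which both induce $J$ and share exactly $j$ vertices. Then
\[\Delta_j\le\mu\binom bj\binom n{b-j}\min\bigl(\lambda,(2b)^{b-j+1}\bigr)\,2^{\binom j2-\binom b2}.\]
For $j\le1.9\log n$, the first term of the minimum gives
\[\frac{\Delta_j}{\mu^2}\le\Bigl(\frac{b^2\,2^{j/2}}{n-b}\Bigr)^j\le n^{-2+o(1)}.\]
Here the expression in brackets is $n^{-1+o(1)}$ if $j\le100$, and is at most $n^{-0.04}$ otherwise. For $j>1.9\log n$, put $i=b-j$. Since $\binom b2-\binom j2\ge ij$, the second term of the minimum gives
\[\frac{\Delta_j}\mu\le(4b^3n^{-0.9})^i\le n^{-0.8}.\]
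Thus $\Delta=\sum_j\Delta_j\le n^{-2+o(1)}\mu^2+o(\mu)$.

Let $Y$ be the largest size of a family of $b$-sets which induce $J$ and pairwise share at most one vertex. Let $D$ be the number of ordered pairs of distinct such $b$-sets sharing at least two vertices, so $\mathbb ED=\Delta$. Tur\'an's theorem gives $Y\ge N^2/(N+D)$ when $N>0$. By the Cauchy--Schwarz inequality,
\[\mathbb EY\ge\frac{\mu^2}{\mu+\Delta}\ge n^{1.6}.\]
Changing one adjacency changes $Y$ by at most one. So the bounded differences inequality yields
\[\mathbb P(Y=0)\le\exp\Bigl(-2(\mathbb EY)^2\big/\tbinom n2\Bigr)\le\exp(-n^{1.2}).\qedhere\]
\end{proof}

\begin{lemma}\label{pure}
With high probability, $H=G(h,1/2)$ has the following property. In every witnessing tuple for $H$, some member contains none of the six shapes of size $h$.
\end{lemma}

\begin{proof}
Put $\Lambda=2\log h-2\log\log h$. We first recall the first moment bound on $\chi(H)$ from \cite{PaS}. Let $a=\Lambda-1.9$ and $u=\lfloor h/a\rfloor$. The expected number of partitions of $H$ into $u$ nonempty stable sets is at most
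\[\frac{u^h}{u!}\,2^{-h(a-1)/2}=2^{-(0.05-o(1))h},\]
because $\log u=\log h-\log\log h-1+o(1)$ and $\log u!=(1/2+o(1))h$. So, with high probability,
\begin{equation}\label{kbig}
k=\wpn(H)\ge\chi(H)-1\ge\frac h{\Lambda-1.9}-1 .
\end{equation}

Let $n_0=h/(\log h)^3$. By Lemma \ref{shape} and a union bound, with high probability every set of $n\ge n_0$ vertices of $H$ contains the $b(n)$-vertex version of each shape. Assume that this and \eqref{kbig} hold. Suppose that each member of a $k$-tuple contains one of the six shapes of size $h$. We build a partition of $H$ greedily, as in \cite{M}, by going through the members in turn. If $n\ge n_0$ vertices of $H$ remain, we remove the $b(n)$-vertex version of a shape contained in the current member. Otherwise we remove a single vertex. It is enough to show that $H$ is exhausted within $k$ steps, since then the tuple is not witnessing.

A step of the first kind which starts with $n$ vertices accounts for the $b(n)$ integers $x$ with $n-b(n)<x\le n$. Each of these satisfies $x\ge n_0/2$ and $b(x)\le b(n)$. So the total number of steps is at most
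\[n_0+\sum_{n_0/2\le x\le h}\frac1{b(x)} .\]
Put $B=\Lambda+2\log e-1.7$. In the range of the sum, $b(x)\ge B-2\log(h/x)$ and $\log(h/x)=O(\log\log h)$. Hence
\[\frac1{b(x)}\le\frac1B+\frac{2\log(h/x)+o(1)}{B^2}.\]
We have $\sum_{x=1}^h\log(h/x)\le h\log e$ and $n_0=o(h/B^2)$. Thus the number of steps is at most
\[\frac hB+\frac{(2\log e+o(1))h}{B^2}=\frac h{\Lambda-1.7-o(1)} .\]
By \eqref{kbig}, this is less than $k$ for large $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
Let $H$ have the property in Lemma \ref{pure}, and take $M$ from Lemma \ref{ramsey} with $a=h$. Let $G$ satisfy the conclusion of Theorem \ref{str}, with a small $\eps'$ in place of $\eps$. Then some $X_i$ includes a clique or a stable set of size at least $m-M$. In the first case,
\[\omega(G)\ge m-M\qquad\text{and}\qquad\chi(G)\le m+\eps'n .\]
In the second case the same inequalities hold for $\overline G$. Since $m\ge(1-\eps')n/k$, the ratio of the two bounds is at most $1+\eps$ if $\eps'$ is small enough and $n$ is large. By \eqref{speed}, the graphs excluded in Theorem \ref{str} form a proportion $2^{-\Omega(n^2)}$ of $\Forb(H)_n$.
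\end{proof}

\section{Bounding Functions for Other Hereditary Families}\label{other}

Our upper bounds are not restricted to a single forbidden graph. The \emph{colouring number} of a proper hereditary family $\cF$ is the largest $k$ such that, for some $s$, $\cF$ includes every graph which can be partitioned into $s$ stable sets and $k-s$ cliques.

\begin{corollary}
Let $\cF$ be a proper hereditary family with colouring number $k\ge2$.
\begin{itemize}
\item[(a)] If some $k$-colourable graph is not in $\cF$, then $\cF$ has a polynomial strong bounding function.
\item[(b)] If for every $s\in\{0,\ldots,k\}$ some graph outside $\cF$ can be partitioned into $s$ stable sets and $k-s$ co-forests, then $\cF$ has a strong bounding function of order $w(\log w)^{O(1)}$.
\end{itemize}
\end{corollary}

\begin{proof}
By the definition of $k$, there is a finite $k$-bounded set $\cH$ of graphs outside $\cF$. Add to $\cH$ the graphs provided by the hypothesis. Every member of $\cF$ is $\cH$-free, and \eqref{cross} gives $|\cF_n|\ge2^{t(n)-k}$. By Theorem \ref{str}, all but a proportion $2^{-\Omega(n^2)}$ of the graphs $G\in\cF_n$ contain a witnessing tuple for $\cH$ of order $m\ge n/(2k)$. For these graphs, $\chi(G)\le n\le2km$. The bounds on $m$ in \eqref{order} and in the proof of Theorem \ref{tri}(a) used only the partitions in (a) and (b), respectively. They therefore apply here, with $w=\omega(G)$ and with $h$ the largest number of vertices in a member of $\cH$.
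\end{proof}

\end{document}
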